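\documentclass[aps,preprint,tightenlines,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\nn}{\nonumber \\}
\newcommand{\hA}{\hat{A}}
\newcommand{\hF}{\hat{F}}
\newcommand{\hD}{\hat{D}}
\newcommand{\hS}{\hat{\Sigma}}
\newcommand{\tab}{\theta^{\alpha\beta}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{NONCOMMUTATIVE FIELD THEORIES AND GRAVITY TO ALL ORDERS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the commutative form of noncommutative $U(1)$ gauge theory with charged and uncharged scalars to all orders in $\theta$, including all derivatives of the field strength $F$. It follows from a closed system of operator equations, and the $\theta$ expansion can be summed at each order in the number of derivatives. At leading order charged fields couple to the vierbein $(1+F\theta)^{-1/2}$, the square root of the uncharged one, and the gauge action is the ordinary Maxwell action in the same symmetric metric. The corrections include couplings of arbitrarily high spin, whose leading parts are generated by the motion of a dipole. We prove that no Seiberg-Witten map removes them, so that a purely gravitational description ends at order $\theta$ for charged fields and at order $\theta^2$ for uncharged ones. We also find the exact metrics produced by a plane wave and show that they are not Ricci flat beyond first order.
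\end{abstract}

\maketitle

Field theories on noncommutative (NC) space-time describe the low energy dynamics of D-branes in a constant $B$ field \cite{SW}. Their fields are multiplied with the Moyal product
\be
\label{moyal}
f\star h=f\,\exp\Big(\frac{i}{2}\tab\overleftarrow{\partial}_\alpha\overrightarrow{\partial}_\beta\Big)\,h .
\ee
They have no independent gravitational field. Nevertheless they resemble general relativity, since translations along the NC directions can be realized as gauge transformations \cite{GN}. They can also be rewritten in terms of ordinary fields through the Seiberg-Witten (SW) map \cite{SW}, and one can ask what becomes of this resemblance in the new variables.

Rivelles answered this question to first order in $\theta$ \cite{Rivelles}. He found that scalars couple to a metric built from $\theta$ and the field strength $F$, and that the deviation from flat space felt by a charged scalar is half of that felt by an uncharged one. The gauge action contains the metric of the charged field, and an electromagnetic wave produces a Ricci flat plane wave. He also suggested that the gravitational interpretation might persist to all orders.

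Part of this picture has since been extended. Neglecting derivatives of $F$, Yang summed the gauge action in terms of the nonsymmetric tensor $\eta+F\theta$ \cite{Yang}, and Banerjee and Yang summed the action of the uncharged scalar \cite{BY}. The uncharged metric also arises in the semiclassical limit of matrix models \cite{Steinacker}. Stern showed that these expressions receive derivative corrections at order $\theta^3$ and found, for a particular map, terms with higher derivatives of the uncharged scalar \cite{Stern} (see also \cite{Rivelles2}). The charged scalar was left open in \cite{BY}. Its SW map can be generated recursively in $\theta$ \cite{UY} or in the gauge coupling \cite{Martin}, and charged matter has been studied in the Poisson approximation \cite{Poisson}, but to our knowledge its metric has not been found to all orders.

In this paper we will treat the three fields together, to all orders in $\theta$ and keeping all derivatives of $F$. We first show that a unitary SW map reduces the problem to a closed system of equations, (\ref{flow}), from which the Moyal product has disappeared. We then show that the series in $\theta$ can be summed at every order in derivatives. The leading order gives the metric of the charged field, (\ref{vierbein}). The factor of one half found in \cite{Rivelles} turns out to be an exponent, and the gauge action is the Maxwell action in this same metric. The first derivative correction is also found in closed form. Next we determine exactly at which order in $\theta$ the gravitational interpretation fails, whatever SW map is used. Finally we obtain the exact metrics for a plane wave and the exact velocities in a magnetic field. Our treatment is classical, and all quantities are formal power series in $\theta$ until we sum them.

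The actions for the gauge field and for a complex scalar are
\be
\label{actions}
S_A=-\frac14\int d^4x\,\hF^{\mu\nu}\star\hF_{\mu\nu},\qquad
S_\phi=\int d^4x\left[(\hD^\mu\hat\phi)^\dagger\star\hD_\mu\hat\phi-m^2\hat\phi^\dagger\star\hat\phi\right],
\ee
with $\hF_{\mu\nu}=\partial_\mu\hA_\nu-\partial_\nu\hA_\mu-i[\hA_\mu,\hA_\nu]_\star$ and signature $(+,-,-,-)$. To cover both representations we take
\be
\hD_\mu\hat\phi=\partial_\mu\hat\phi-i\hA^+_\mu\star\hat\phi+i\hat\phi\star\hA^-_\mu .
\ee
The charged field has $\hA^+=\hA$ and $\hA^-=0$. The uncharged field has $\hA^+=\hA^-=\hA$ and may be taken real, with a factor $1/2$ in the action. In the next few steps $\hA$ stands for the matrix $\mathrm{diag}(\hA^+,\hA^-)$ and $\hat\phi$ is the upper right entry of a $2\times2$ matrix. Then $\hD_\mu f=\partial_\mu f-i[\hA_\mu,f]_\star$ for every matrix $f$.

To pass to ordinary fields we replace $\theta$ by $t\theta$ in (\ref{moyal}), with $0\le t\le1$, and leave the symbol $\star$ implicit. Braces denote anticommutators. The SW equations for the potential, the gauge parameter and the field strength are \cite{SW}
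\bea
\label{sw}
\partial_t\hA_\mu&=&-\frac14\tab\{\hA_\alpha,\partial_\beta\hA_\mu+\hF_{\beta\mu}\},\qquad
\partial_t\hat\Lambda=\frac14\tab\{\partial_\alpha\hat\Lambda,\hA_\beta\},\nn
\nabla\hF_{\mu\nu}&=&\frac12\tab\{\hF_{\mu\alpha},\hF_{\nu\beta}\},
\eea
with the ordinary fields as initial values at $t=0$. Here
\be
\nabla f=\partial_tf+\frac14\tab\{\hA_\alpha,(\partial_\beta+\hD_\beta)f\}
\ee
is a covariant derivative along $t$, of the kind used in \cite{DMH,UY}. We need three of its properties,
\bea
\label{leibniz}
\nabla(fh)&=&(\nabla f)h+f\nabla h+\frac i2\tab\hD_\alpha f\,\hD_\beta h,\\
\label{comm}
{[\nabla,\hD_\mu]}f&=&-\frac12\tab\{\hF_{\mu\alpha},\hD_\beta f\},\\
\label{trace}
\frac{d}{dt}\int d^4x\,\tr f&=&\int d^4x\,\tr\Big(\nabla f-\frac12\hS f\Big),\qquad \hS=\tab\hF_{\alpha\beta}.
\eea

To prove (\ref{leibniz}), notice that any derivation $\delta$ satisfies
\be
\{\hA_\alpha,\delta(fh)\}-\{\hA_\alpha,\delta f\}h-f\{\hA_\alpha,\delta h\}=[\hA_\alpha,f]\,\delta h-\delta f\,[\hA_\alpha,h].
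\ee
Take $\delta=\partial_\beta+\hD_\beta$, use $[\hA_\alpha,f]=i(\hD_\alpha-\partial_\alpha)f$ and contract with $\tab/4$. The result is $\frac i2\tab(\hD_\alpha f\hD_\beta h-\partial_\alpha f\partial_\beta h)$, and its second term cancels the $t$ derivative of the Moyal product. To prove (\ref{comm}), set $b_\alpha=\partial_\mu\hA_\alpha$, so that
\be
\label{nablaA}
\hD_\alpha\hA_\mu=\hF_{\alpha\mu}+b_\alpha,\qquad \nabla\hA_\mu=\frac14\tab\{\hA_\alpha,b_\beta\}.
\ee
The two parts of $\hD_\mu$ contribute
\bea
[\nabla,\partial_\mu]f&=&-\frac14\tab\Big(\{b_\alpha,2\hD_\beta f+i[\hA_\beta,f]\}-i\{\hA_\alpha,[b_\beta,f]\}\Big),\nn
-i\nabla[\hA_\mu,f]+i[\hA_\mu,\nabla f]&=&-\frac i4\tab[\{\hA_\alpha,b_\beta\},f]+\frac12\tab\{\hF_{\alpha\mu}+b_\alpha,\hD_\beta f\}.
\eea
The terms containing $b$ cancel in the sum, because
\be
\label{jacobi}
\tab\Big([\{\hA_\alpha,b_\beta\},f]+\{b_\alpha,[\hA_\beta,f]\}-\{\hA_\alpha,[b_\beta,f]\}\Big)=0
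\ee
in any associative algebra. The same identity with $b_\alpha=\hD_\alpha\hat\Lambda$ shows that $\nabla f$ is gauge covariant whenever $f$ is. Equation (\ref{trace}) follows from an integration by parts and the cyclicity of the integrated trace.

We can now choose the map for the scalar. Let $\langle f,h\rangle=\int d^4x\,\tr f^\dagger h$, which is the ordinary $L^2$ product for every $t$. From (\ref{leibniz}), (\ref{trace}) and
\be
\label{DD}
\tab\hD_\alpha\hD_\beta h=-\frac i2[\hS,h]
\ee
we get
\be
\frac d{dt}\langle f,h\rangle=\langle\nabla f,h\rangle+\langle f,\nabla h\rangle-\frac14\langle f,[\hS,h]\rangle-\frac12\langle f,h\hS\rangle
=\langle\tilde\nabla f,h\rangle+\langle f,\tilde\nabla h\rangle,
\ee
where $\tilde\nabla f=\nabla f-\frac18\{\hS,f\}$. Hence the covariant equation
\be
\label{map}
\tilde\nabla\hat\phi=0,\qquad \hat\phi|_{t=0}=\phi,
\ee
defines a SW map $\hat\phi=U\phi$ with $U$ unitary. At each order in $\theta$, $U$ is a differential operator. To first order it differs from the map in \cite{Rivelles} only by a factor $1+\frac18\tab F_{\alpha\beta}$ for the charged field and $1+\frac14\tab F_{\alpha\beta}$ for the uncharged one.

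It is not necessary to compute $U$. Define the Hermitian operators $P_\mu=-iU^{-1}\hD_\mu U$, which act on the ordinary field $\phi$. For a diagonal matrix $h$ define also $M^+[h]\phi=U^{-1}(h\,U\phi)$ and $M^-[h]\phi=U^{-1}((U\phi)\,h)$, and put $L^\pm_{\mu\nu}=M^\pm[\hF_{\mu\nu}]$. By (\ref{map}), the $t$ derivative of any operator $U^{-1}OU$ is $U^{-1}[\tilde\nabla,O]U$. Equation (\ref{leibniz}) gives
\bea
\tilde\nabla(hf)-h\tilde\nabla f&=&(\nabla h)f+\frac i2\tab\hD_\alpha h\,\hD_\beta f-\frac18[\hS,h]f,\nn
\tilde\nabla(fh)-(\tilde\nabla f)h&=&f\nabla h-\frac i2\tab\hD_\beta f\,\hD_\alpha h+\frac18f[\hS,h].
\eea
By (\ref{DD}) the last two terms in each line form an anticommutator of operators, so that
\be
\label{Mflow}
\frac{d}{dt}M^\pm[h]=M^\pm[\nabla h]\mp\frac i4\tab\{[P_\alpha,M^\pm[h]],P_\beta\}.
\ee
Likewise $[\tilde\nabla,\hD_\mu]f$ is (\ref{comm}) plus $\frac18\{\hD_\mu\hS,f\}$, and the Bianchi identity $\hD_\mu\hS=-2\tab\hD_\beta\hF_{\mu\alpha}$ again completes an anticommutator. With a dot denoting $d/dt$, we arrive at
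\bea
\label{flow}
\dot P_\mu&=&-\frac14\tab\{L^+_{\mu\alpha}+L^-_{\mu\alpha},P_\beta\},\nn
\dot L^\pm_{\mu\nu}&=&\frac12\tab\{L^\pm_{\mu\alpha},L^\pm_{\nu\beta}\}\mp\frac i4\tab\{[P_\alpha,L^\pm_{\mu\nu}],P_\beta\}.
\eea
The initial values are $P_\mu=\Pi_\mu\equiv-iD_\mu$, where $D_\mu$ is the ordinary covariant derivative, and $L^\pm_{\mu\nu}=F^\pm_{\mu\nu}$. All products in (\ref{flow}) are compositions of ordinary differential operators.

The gauge action can be obtained from the operators of the uncharged case. There $\hF_{\mu\nu}=U(L^+_{\mu\nu}\Omega)$, where $\Omega=U^{-1}1$. Since $\tilde\nabla1=-\hS/4$, this function is determined by
\be
\label{omega}
\dot\Omega=-\frac14\tab L^+_{\alpha\beta}\Omega,\qquad\Omega|_{t=0}=1 .
\ee
Because $U$ is unitary, the complete commutative actions are
\be
\label{exact}
S_\phi=\int d^4x\left[(P^\mu\phi)^\dagger P_\mu\phi-m^2\phi^\dagger\phi\right],\qquad
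S_A=-\frac14\int d^4x\,(L^{+\mu\nu}\Omega)(L^+_{\mu\nu}\Omega),
\ee
evaluated at $t=1$. No approximation has been made.

For the charged scalar the system is even simpler. We have $L^-=0$ and $[P_\mu,P_\nu]=iL^+_{\mu\nu}$, so only one equation is left,
\be
\label{cubic}
\dot P_\mu=\frac i4\tab\{[P_\mu,P_\alpha],P_\beta\},\qquad P_\mu|_{t=0}=-iD_\mu .
\ee
A cubic term of this form occurs in the operator version of the SW equation for the gauge field \cite{KS,Poly}, and \cite{Poly} also gives matter equations containing $\hS$. Those equations act on the Fock space of the NC coordinates, involve $\theta^{-1}$ and need a compensating gauge transformation to reach $\theta=0$. Equations (\ref{flow}) and (\ref{cubic}) act on ordinary fields and start at $\theta=0$, which is what allows us to integrate them.

To do so we need to know which terms can occur. Iteration of (\ref{flow}) produces terms $c\,\Pi_{(\mu_1}\cdots\Pi_{\mu_s)}$, where $c$ contains $r$ field strengths carrying $n$ derivatives in total. We call $s-n$ the weight of such a term. Products are brought to this form by means of
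\be
\label{reorder}
[\Pi_\mu,\Pi_\nu]=i(F^+_{\mu\nu}-F^-_{\mu\nu}),\qquad[\Pi_\mu,c]=-i\partial_\mu c .
\ee
Each use of (\ref{reorder}) lowers the weight by two, supplies a factor $i$ and does not decrease $n$. By induction on the order in $t$, the terms of $P_\mu$ have weights $1-2j$ and those of $L^\pm$ have weights $-2j$, with $j\ge0$ and with coefficients equal to $i^j$ times real numbers. In particular $s\le n+1$ in $P_\mu$. At order $\theta^N$ with $N\ge1$, we also have $r\ge1$ and, by dimensional analysis, $2r+n+s=2N+1$. Therefore
\be
\label{bound}
s\le N
\ee
for the terms of order $\theta^N$ in $P_\mu$, and equality requires $s=n+1$.

The terms of highest weight can be found all at once. Let $\cP_\mu$ and $l^\pm_{\mu\nu}$ be their sums in $P_\mu$ and $L^\pm_{\mu\nu}$, with $\Pi_\mu$ replaced by a commuting variable $\pi_\mu$. At highest weight products commute, and a commutator is $i$ times the Poisson bracket $(\cdot\,,\cdot)$ read off from (\ref{reorder}). In matrix notation, with $(F\theta)_\mu{}^\nu=F_{\mu\alpha}\theta^{\alpha\nu}$, the system (\ref{flow}) becomes
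\be
\label{classical}
\dot{\cP}=-\frac12(l^++l^-)\theta\cP,\qquad(\partial_t\mp V)\,l^\pm=-l^\pm\theta\, l^\pm,\qquad V=\frac12\tab\cP_\beta\,(\cP_\alpha,\cdot\,).
\ee

The characteristics of these equations are provided by the covariant coordinates $X^\mu=x^\mu+t\theta^{\mu\nu}\hA_\nu$ \cite{MSSW}. From $\hD_\beta x^\mu=\delta^\mu_\beta-t\theta^{\mu\nu}\partial_\nu\hA_\beta$ and (\ref{nablaA}) we find
\be
\label{X}
\nabla X^\mu=0,\qquad\hD_\nu X^\mu=(1-t\theta\hF)^\mu{}_\nu .
\ee
Assign weight one to $x$, and let $Y_\pm$ be the highest weight part of $M^\pm[X]$. Then (\ref{Mflow}) and (\ref{X}) give $(\partial_t\mp V)Y_\pm=0$ and $(Y^\mu_\pm,\cP_\nu)=(1-t\theta l^\pm)^\mu{}_\nu$. Since $\partial_t\mp V$ is a derivation which annihilates every function of $Y_\pm$, the unique solution of the second equation in (\ref{classical}) is
\be
\label{l}
l^\pm=\big(1+tF^\pm(Y_\pm)\theta\big)^{-1}F^\pm(Y_\pm).
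\ee
Substituting it in $\dot Y_\pm=\pm VY_\pm$ and in the equation for $\cP$, we are left with ordinary differential equations,
\be
\label{dipole}
\dot Y_\pm=\mp\frac12\big(1+t\theta F^\pm(Y_\pm)\big)^{-1}\theta\cP,\qquad
\dot{\cP}=F^+(Y_+)\dot Y_+-F^-(Y_-)\dot Y_-,
\ee
with $Y_\pm=x$ and $\cP=\pi$ at $t=0$. They describe a dipole $Y_+-Y_-=-t\theta\cP$ which grows out of the point $x$ while the Lorentz force acts on its ends. This combines the dipole picture of NC particles \cite{BS} with a flow of the Moser type, like the one used for the gauge field in \cite{JS}. The term of degree $s$ in the Taylor expansion of $\cP$ in $\pi$ is the coefficient of $\Pi^s$ in $P_\mu$ with the fewest possible derivatives, $n=s-1$, to all orders in $F\theta$.

Consider first the terms with no derivatives of $F$. They all have highest weight, so they follow from (\ref{classical}) and (\ref{l}) with $F$ constant. Writing $\cP=e(t)\pi$ we find $\dot e=-q(1+tF\theta)^{-1}F\theta\,e$, where $2q$ is the number of ends of the dipole which feel the field. Hence $e(t)=(1+tF\theta)^{-q}$, and at $t=1$
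\be
\label{vierbein}
g^{\mu\nu}=\eta^{ab}e_a{}^\mu e_b{}^\nu,\qquad e=(1+F\theta)^{-q},\qquad
q=\begin{cases}1/2&\text{charged},\\ 1&\text{uncharged}.\end{cases}
\ee
The power is the principal one. It is real and invertible when $F\theta$ has no real eigenvalue $\le-1$, which we assume from now on, and then $g_{\mu\nu}$ is a Lorentzian metric. For $q=1$ it is the metric of \cite{BY}. The charged vierbein is thus the matrix square root of the uncharged one.\footnote{For a particle on a plane in a constant magnetic field, a scalar square root of this kind appears in the Darboux coordinates of \cite{DH}.}

The series in $\theta$ can be summed in the same domain for every $n$. Since $s\le n+1$, only finitely many products of differentiated field strengths and momenta have a given $n$. Regard their coefficients in $P_\mu$, $L^\pm$ and $\Omega$ as functions of $t$ and of the undifferentiated $F$, and select the terms with $n\ge1$ derivatives in (\ref{flow}) and (\ref{omega}). The coefficients of level $n$ enter them linearly and undifferentiated, multiplied by coefficients of level zero and by polynomials in $F$. Any other occurrence would have more than $n$ derivatives. The remaining terms are polynomial in $F$, in the coefficients of lower level and in their derivatives with respect to $F$.

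At each level we then have a finite system of linear ordinary differential equations, whose solution is analytic as long as its coefficients and sources are. By induction on $n$, all coefficients in (\ref{exact}) are analytic functions of $F$ wherever $1+tF\theta$ is invertible for $0\le t\le1$. The same argument with complex $t$ shows that their series in $\theta$ converge when all eigenvalues of $F\theta$ have modulus less than one. These conditions do not depend on $n$. We make no claim about the convergence of the sum over $n$.

Let us work out the level $n=1$, where $s=0$ or $s=2$. The term with $s=0$ has weight $-1$, so it is imaginary, and hermiticity fixes it to be $-\frac i2\partial_\mu e_a{}^\mu$. Then
\be
\label{P1}
P_a=\frac12\{e_a{}^\mu,\Pi_\mu\}+C_a^{\mu\nu}\Pi_\mu\Pi_\nu+\dots,
\ee
where $C_a^{\mu\nu}$ is symmetric in $\mu\nu$ and the dots denote terms with $n\ge2$. For the uncharged field, (\ref{dipole}) is invariant under $\cP\to-\cP$, $Y_+\leftrightarrow Y_-$. Then $\cP$ is odd in $\pi$ and $C=0$.

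For the charged field we have, at lowest order, $\dot Y_+=-\frac12\theta e(t)^3\pi$. This integrates to
\be
Y_+-x=\xi(t)=-t\,\theta\,e(t)^2\big(1+e(t)\big)^{-1}\pi .
\ee
The displacement changes (\ref{l}) by $e(t)^2(\xi\cdot\partial F)(1+t\theta F)^{-1}$. Solving the first equation in (\ref{classical}) by variation of constants, we get
\be
\label{C}
C^{\mu\nu}\pi_\mu\pi_\nu=-\frac12\,e(1)\int_0^1dt\;e(t)\,\big(\xi(t)\cdot\partial F\big)\,\theta\,e(t)^3\pi
=\frac18\big((\theta\pi)\cdot\partial F\big)\theta\pi+O(\theta^3).
\ee

To exhibit the gravitational coupling we put $\phi=(-g)^{1/4}\chi$, where $\sqrt{-g}=1/\det e$. The first term of (\ref{P1}) gives $-i(-g)^{1/4}(e_a{}^\mu D_\mu+\frac12\,\mathrm{div}_g\,e_a)\chi$. In the action the divergence appears either squared or multiplied by a derivative of $\chi^\dagger\chi$, so after an integration by parts it contributes only at $n=2$. We then find
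\be
\label{scalar}
S_\phi=\int d^4x\sqrt{-g}\Big[g^{\mu\nu}(D_\mu\chi)^\dagger D_\nu\chi-m^2\chi^\dagger\chi
+\Big(\eta^{ab}e_a{}^\rho C_b^{\mu\nu}(\Pi_\rho\chi)^\dagger\Pi_\mu\Pi_\nu\chi+\text{c.c.}\Big)+\dots\Big].
\ee
Both scalars are minimally coupled to their metrics to all orders in $F\theta$. At first order in derivatives the charged one has in addition a spin three coupling. The operators $P_a$ do not depend on the spin of the matter field, so a charged Dirac field, with Lagrangian $\bar\psi(\gamma^aP_a-m)\psi$, has the same vierbein.

We can now turn to the gauge field. At $n=0$, equations (\ref{l}) and (\ref{omega}) give $L^+=(1+F\theta)^{-1}F$ and $\Omega^2=\det(1+F\theta)^{1/2}$, and (\ref{exact}) reproduces the action of \cite{Yang}. Since $(F\theta)^T=\theta F$, the charged vierbein satisfies $Fe^T=eF$. Therefore $L^+=eFe^T$ and $\Omega^2=\sqrt{-g}$, so that
\be
\label{maxwell}
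S_A=-\frac14\int d^4x\sqrt{-g}\;g^{\mu\rho}g^{\nu\sigma}F_{\mu\nu}F_{\rho\sigma}+\dots,\qquad q=\frac12 .
\ee
There is no term with $n=1$, as it would have an odd number of indices. Hence the gauge field and charged matter share one symmetric metric to all orders in $F\theta$, with no dilaton. This metric coincides with the tensor $\eta+F\theta$ of \cite{Yang} whenever the latter is symmetric. It must of course be varied along with $F$ in deriving the field equations.

The SW map is not unique, and we should ask whether the square root depends on our choice. Given (\ref{sw}), any other linear map for the scalar is $UT$, with $T$ a gauge covariant differential operator. Suppose that $T$, like the gauge transformations themselves, is built by contractions which do not involve $\eta_{\mu\nu}$. For constant $F$ the only scalars available are $\tr(F\theta)^j$ and $\Pi\,\theta(F\theta)^j\Pi$. The latter vanish for symmetrized momenta, because $\theta(F\theta)^j$ is antisymmetric. Then $T$ only changes the normalization of the field, and all such maps give (\ref{vierbein}). If $\eta_{\mu\nu}$ is allowed, $T$ can include a linear canonical transformation of the $\Pi_\mu$. This changes the charged vierbein at order $\theta^2$, but it leaves $eFe^T$, and hence the cyclotron frequencies, unchanged.

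We can also ask whether a better map could remove the higher derivatives of the scalar. We now allow any redefinition $\hA=\hA[A]$, $\hat\phi=U'[A]\phi$ which is the identity at $\theta=0$, has $\hA[0]=0$ and $U'[0]=1$, and at each order in $\theta$ is a polynomial in the fields and their derivatives with constant coefficients. It may depend on $\eta_{\mu\nu}$ and $m$, and it need not be unitary. The new kinetic operator is $K'=U'^\dagger KU'$, where $K=-\hD^\mu\hD_\mu-m^2$. Its part linear in $A$ is
\be
\label{K1}
K'_1=K_1+U_1'^\dagger K_0+K_0U'_1,\qquad K_0=-\Box-m^2 .
\ee

Take the Fourier component $A_\mu=\epsilon_\mu e^{ik\cdot x}$ of a vacuum wave, with $k^2=k\cdot\epsilon=0$. To linear order in $A$ we have $\hA_\mu=\hat\epsilon_\mu e^{ik\cdot x}$, with $\hat\epsilon=\epsilon+O(\theta)$. Define the vertex $\Gamma$ by $K_1'e^{i(p-k/2)\cdot x}=\Gamma(p)\,e^{i(p+k/2)\cdot x}$. At each order in $\theta$ it is a polynomial in $p$, which may therefore be taken complex. If $p\cdot k=0$ and $p^2=m^2$, then $K_0$ annihilates both exponentials and $U'$ drops out of (\ref{K1}). What remains is
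\be
\label{vertex}
\Gamma_{\rm charged}=-2\,\hat\epsilon\cdot p\;e^{-i\sigma},\qquad
\Gamma_{\rm uncharged}=4i\,\hat\epsilon\cdot p\,\sin\sigma,\qquad\sigma=\frac12k_\alpha\tab p_\beta .
\ee

Let $\epsilon$ and $\epsilon'$ be real orthonormal polarizations and let $\zeta=(\epsilon+i\epsilon')/\sqrt2$. The momenta
\be
p=z\,\zeta-\frac{m^2}{2z}\,\bar\zeta
\ee
satisfy both conditions for every $z\neq0$. The real vector $k_\alpha\tab$ is orthogonal to $k$, so it is orthogonal to $\zeta$ only if it is proportional to $k$. A nonzero $\theta$ cannot have every null vector as an eigenvector, and we choose $k$ so that $k\theta\zeta\ne0$. For large $z$ the term of order $\theta^N$ in (\ref{vertex}) then grows as a nonzero multiple of
\be
\label{growth}
(\epsilon\cdot\zeta)\,(k\theta\zeta)^N\,z^{N+1}.
\ee
This holds for every $N$ in the charged case and for every odd $N$ in the uncharged one. The corrections in $\hat\epsilon$ give only lower powers of $z$.

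A differential operator of order $s$ has a vertex which grows at most as $z^s$. Hence, for these values of $N$ and for every map, the kinetic operator at order $\theta^N$ has at least $N+1$ derivatives acting on the scalar, even when the gauge field is on shell. By (\ref{bound}) the operator $P^\mu P_\mu$ has at most $N+1$, so the map (\ref{map}) attains this minimum.

Nonminimal gravitational couplings cannot account for these terms either. Consider any covariant action, with any number of derivatives, in which $A$ and $\theta$ enter only through a metric and through vector and scalar fields that are trivial at $A=0$. Its vertex is a Lorentz scalar linear in their perturbations. Since $p^2$ and $p\cdot k$ are fixed, at most two powers of $z$ can appear, in conflict with (\ref{growth}) for $N\ge2$. The gravitational interpretation therefore fails at order $\theta^2$ for charged fields and at order $\theta^3$ for uncharged ones. Below these orders $P_\mu$ is a first order operator, by (\ref{bound}) and because $C=0$ in the uncharged case, so both thresholds are sharp. The all orders extension suggested in \cite{Rivelles} holds in powers of $F\theta$, as (\ref{scalar}) and (\ref{maxwell}) show, but not for the full expansion in $\theta$.

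Let us now study the geometry produced by a wave. To compare with \cite{Rivelles} we use the conformally related metric $\bar g_{\mu\nu}=(-g)^{-1/4}g_{\mu\nu}$, which has determinant $-1$. Expanding (\ref{vierbein}) we get
\be
\bar g_{\mu\nu}=\eta_{\mu\nu}+q\Big(\theta_{\mu\alpha}F^\alpha{}_\nu+\theta_{\nu\alpha}F^\alpha{}_\mu+\frac12\eta_{\mu\nu}\tab F_{\alpha\beta}\Big)+O(\theta^2),
\ee
which gives both of the metrics found there. Write the flat metric as $2\,du\,dv-dx^idx^i$, $i=1,2$, and take $A=A_i(u)dx^i$. The SW equation preserves the class of potentials which depend only on $u$ and have no $v$ component. In this class Moyal products are ordinary products and $\hD^\mu\hF_{\mu\nu}=0$, so the wave is an exact solution.

We rotate the transverse axes so that $\theta^{1u}=\vartheta$ and $\theta^{2u}=0$, and denote $d/du$ by a prime. The range of the matrix $F\theta$ is contained in the span of the covectors $du$ and $A_i'dx^i$, and it multiplies both by $\kappa=\vartheta A_1'$. Then $(F\theta)^2=\kappa F\theta$ and $\tr F\theta=2\kappa$, so that
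\be
\label{rank2}
e=1+\frac{\lambda-1}{\kappa}F\theta,\qquad\lambda=(1+\kappa)^{-q},\qquad\det e=\lambda^2,
\ee
with the limit understood at $\kappa=0$. The components we need are $(F\theta)_v{}^\mu=0$, $(F\theta)_\mu{}^u=\kappa\delta^u_\mu$, $(F\theta)_i{}^1=\vartheta A'_i$ and $(F\theta)_i{}^2=0$. For $\bar g^{\mu\nu}=g^{\mu\nu}/\lambda$ they give $\bar g^{u\mu}=\delta^\mu_v$ and
\be
-\bar g^{ij}p_ip_j=\frac{|p_2+\tau p_1|^2}{\mathrm{Im}\,\tau},\qquad\tau=\frac{\lambda-1}{\kappa}\,\vartheta A_2'+i\lambda .
\ee
The components $\bar g^{vi}$ and $\bar g^{vv}$ depend only on $u$, and they are removed by shifting $x^i$ and $v$ by functions of $u$. Hence
\be
\label{wave}
d\bar s^2=2\,du\,dv-\frac{|dx^1-\tau(u)\,dx^2|^2}{\mathrm{Im}\,\tau(u)},
\ee
and both metrics are exact plane waves in Rosen form.

For a transverse metric $\gamma_{ij}(u)$ the only component of the Ricci tensor is $R_{uu}=-\frac12(\ln\det\gamma)''-\frac14\tr(\gamma^{-1}\gamma')^2$, in the convention in which ordinary matter gives $R_{uu}\ge0$. Here $\det\gamma=1$, so
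\be
\label{ricci}
R_{uu}=-\frac{|\tau'|^2}{2(\mathrm{Im}\,\tau)^2}=-\frac{q^2\vartheta^2}{2}A_i''A_i''+O(\theta^3).
\ee
It vanishes to first order, in agreement with \cite{Rivelles}, but it is strictly negative wherever $\vartheta A_i''\ne0$. A source for (\ref{wave}) in general relativity would then have to violate the null energy condition. No conformal factor built locally from $F$ restores Ricci flatness. Indeed, $w(u)^{-2}\bar g_{\mu\nu}$ is Ricci flat only if $w''=-\frac12R_{uu}w$. A positive solution is convex and not constant, so it cannot equal one both before and after a pulse.

As a last application we find the velocities in a constant magnetic field, with $\theta^{0i}=0$, $\theta^{ij}=\epsilon^{ijk}\theta^k$ and $F_{ij}=\epsilon_{ijk}B^k$. Now $(F\theta)_i{}^j=\theta^iB^j-\vec\theta\cdot\vec B\,\delta_i^j$, and (\ref{rank2}) applies with $\kappa=-\vec\theta\cdot\vec B$. The light cone of (\ref{vierbein}) is
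\be
\omega=\left|\lambda\vec k+(1-\lambda)\frac{\vec B\cdot\vec k}{\vec\theta\cdot\vec B}\,\vec\theta\,\right|,\qquad\lambda=(1-\vec\theta\cdot\vec B)^{-q}.
\ee
For the charged field this is the dispersion relation with the Lorentz force left out. To first order it gives $\vec v^{\,2}=1+2q\,\vec\theta_T\cdot\vec B_T$, where $T$ denotes the part transverse to $\vec k$, as in \cite{Rivelles}. If $\vec\theta$ is parallel to $\vec B$ and the motion is perpendicular to both, then $v=\lambda$ and
\be
v_{\rm uncharged}=v_{\rm charged}^2=\frac1{1-\vec\theta\cdot\vec B}.
\ee

We have seen that the commutative form of NC electrodynamics is governed by the system (\ref{flow}). When derivatives of $F$ are neglected it describes ordinary fields in curved space-time, with one vierbein for the gauge field and charged matter and its square for uncharged matter. When they are kept, the metric is the first of an infinite family of background tensors, generated at leading order by (\ref{dipole}), which no SW map can eliminate. These tensors are the coefficients of the kinetic operator, which is how a scalar couples to higher spin backgrounds \cite{Segal}. A different link between Moyal products and higher spins is known in self-dual theories \cite{Monteiro}. It would be interesting to know whether the NC Maxwell equations imply a closed set of nonlinear equations for the whole family.

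\end{document}
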